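\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the intermediate disorder limit]{A short proof of the intermediate disorder limit for directed polymers in dimension $1+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts, Khanin and Quastel proved that the partition function of the $(1+1)$-dimensional directed polymer of length $n$, at inverse temperature $\beta n^{-1/4}$, converges in law to a solution of the stochastic heat equation. We derive this theorem, under the original hypotheses, from the central limit theorem, Donsker's theorem and the binomial series. The partition function is tested against complex exponentials of linear statistics of the environment, and a second moment bound shows that these tests miss nothing. The same argument, with values in $L^2(\R)$, treats the point-to-point partition functions. We also prove tightness of the four-parameter field under exactly six moments, and observe that no lower moment would do.
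\end{abstract}

\maketitle

\section{Introduction}

Directed polymers in a random environment go back to Huse and Henley \cite{HH} in physics and to Imbrie and Spencer \cite{IS} in mathematics. In dimension $1+1$ the model consists of a simple random walk $S$ on $\Z$ started at the origin, with law $\bP$, and i.i.d.\ variables $\omega(j,x)$, $j\ge1$, $x\in\Z$, with law $Q$. Both letters also denote expectations. The polymer measure and its partition function are
\[
\bP^\omega_{n,\beta}(S)=\frac{1}{Z_n(\beta)}\,e^{\beta\sum_{j=1}^n\omega(j,S_j)}\,\bP(S),
\qquad
Z_n(\beta)=\bP\Big[e^{\beta\sum_{j=1}^n\omega(j,S_j)}\Big].
\]
Put $\lambda(\beta)=\log Qe^{\beta\omega}$. For each fixed $\beta>0$ the martingale $e^{-n\lambda(\beta)}Z_n(\beta)$ tends to zero \cite{CY}, while for $\beta=0$ it equals one. Alberts, Khanin and Quastel \cite{AKQ} found the window between these two behaviours. If $\beta$ is replaced by $\beta n^{-1/4}$, then the normalized partition function has a random limit, which solves the stochastic heat equation and depends on the environment only through its variance. Together with the exact formulas of \cite{ACQ}, this gives Tracy--Widom asymptotics for a general environment in an iterated limit.

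Several proofs are available. The original one expands the partition function as a polynomial in the environment. Each homogeneous part converges by a limit theorem for weighted $U$-statistics, once its kernel has been shown to converge in $L^2$ by a local limit theorem. Caravenna, Sun and Zygouras \cite{CSZ} keep the expansion and the convergence of kernels, and replace the $U$-statistics by a Lindeberg principle for polynomial chaos that extends \cite{MOO}. Joseph \cite{Jos} sums the environment over blocks, couples the sums to white noise, and compares the discrete and continuous heat equations. Other routes to the stochastic heat equation use a martingale problem \cite{BG} or a characterization by moments \cite{Par}.

The proof given here uses no term-by-term convergence, replacement principle, coupling or local limit theorem. It rests on two computations.
\begin{itemize}
\item Multiplying by $e^{\ii W_n(f)}$, where $W_n(f)$ is a linear statistic of the environment, and then averaging over the environment, turns the random potential into the deterministic potential $\ii\sqrt2\beta f$. Donsker's theorem gives the limit of the resulting expectation.
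\item The second moment of the partition function is bounded by a series of binomial coefficients, which converges to the second moment of the proposed limit.
\end{itemize}
It follows, by expanding a square, that the partition function is close in $L^2$ to a trigonometric polynomial in finitely many $W_n(f)$. The ordinary central limit theorem then finishes the proof.

The Hilbert space principle behind this is not new. Our Lemma \ref{lem:crit} is a version for convergence in law of a criterion of Bender and Parczewski \cite{BP}, who characterize $L^2$ convergence of functionals of a random walk, coupled to a Brownian motion, by convergence of a discrete $S$-transform and of the norms. We use bounded exponentials in place of their Wick exponentials, and we need no coupling. The idea that a few statistics determine a limit law once they account for the second moment also underlies small subgraph conditioning \cite{RW,Jan95}. For Gaussian noise, Quastel, Ram\'\i rez and Vir\'ag \cite{QRV}, following Shamov \cite{Sha}, describe the continuum polymer through shifts of the noise and obtain a convergence criterion from this description. Formula \eqref{eq:FK} below is the Fourier form of that description. We have not found these ideas used to prove the theorem of \cite{AKQ}.

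Section \ref{sec:results} states the results. Sections \ref{sec:chaos}--\ref{sec:p2l} contain the whole proof of the main theorem, Theorem \ref{thm:main}. Section \ref{sec:p2p} proves the two process-level theorems of \cite{AKQ}, using a tightness estimate that is proved in the Appendix. Section \ref{sec:remarks} comments on the hypotheses.

\section{Formulation of main results}\label{sec:results}

\subsection{Critical scaling}

From now on $\omega$ has mean zero and variance one, $\beta>0$ is fixed, and
\[
\beta_n=\beta n^{-1/4},\qquad b=\sqrt2\,\beta,\qquad \delta_n=(2n^{-3/2})^{1/2}.
\]
The walk visits only sites $(j,x)$ with $j+x$ even, which we call \emph{lattice sites}. After diffusive scaling each of them occupies an area $\delta_n^2$. The exponent $1/4$ and the factor $\sqrt2$ both come from the identity
\begin{equation}\label{eq:scale}
\beta_n\delta_n=b/n .
\end{equation}

Write $Z_n=Z_n(\beta_n)$. The linearized partition function is
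\[
\fZ_n=\bP\Big[\prod_{j=1}^n\big(1+\beta_n\omega(j,S_j)\big)\Big].
\]
For lattice sites $(m,y)$ and $(k,x)$ with $m\le k$, let
\[
\fZ(m,y;k,x)=\bP\Big[\prod_{j=m+1}^k\big(1+\beta_n\omega(j,S_j)\big)\one\{S_k=x\}\,\Big|\,S_m=y\Big],
\]
where the walk is started from $(m,y)$. Define $Z(m,y;k,x)$ in the same way with the weights $e^{\beta_n\omega(j,S_j)}$. Both are zero if $k<m$.

Let $p(j,x)=\bP(S_j=x)$ and $\varrho(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $W$ be a white noise on $[0,1]\times\R$, with expectation $\E$. With $t_0=x_0=0$, the limit of the partition function will be
\begin{equation}\label{eq:chaos}
\cZ_b=1+\sum_{k\ge1}b^k\int_{0<t_1<\dots<t_k<1}\int_{\R^k}\prod_{j=1}^k\varrho(t_j-t_{j-1},x_j-x_{j-1})\prod_{j=1}^kW(dt_j\,dx_j).
\end{equation}
For $0\le s<t\le1$, with $(t_0,x_0)=(s,y)$ and $(t_{k+1},x_{k+1})=(t,x)$, set
\begin{equation}\label{eq:chaos4}
\cZ_b(s,y;t,x)=\sum_{k\ge0}b^k\int_{s<t_1<\dots<t_k<t}\int_{\R^k}\prod_{j=1}^{k+1}\varrho(t_j-t_{j-1},x_j-x_{j-1})\prod_{j=1}^kW(dt_j\,dx_j).
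\end{equation}
This is the fundamental solution of $\partial_t\cZ=\frac12\partial_x^2\cZ+bW\cZ$. Finally, let $e^{A_b(x)}=\cZ_b(0,0;1,x)/\varrho(1,x)$.

\subsection{Main results}

The following three statements are Theorems 2.1, 2.2 and 2.7 of \cite{AKQ}. The symbol $\Rightarrow$ denotes convergence in law.

\begin{theorem}\label{thm:main}
Let $\omega$ have mean zero and variance one.
\begin{enumerate}
\item[(a)] $\fZ_n\Rightarrow\cZ_b$.
\item[(b)] If $\lambda$ is finite on some interval $(0,\beta_0)$, then $e^{-n\lambda(\beta_n)}Z_n\Rightarrow\cZ_b$.
\end{enumerate}
\end{theorem}

\begin{remark}
The normalization of $\omega$ costs nothing in (b). Adding a constant to $\omega$ does not change $e^{-n\lambda(\beta_n)}Z_n$, and a variance $\sigma^2$ is absorbed into $\beta$, which makes the limit $\cZ_{\sigma b}$.
\end{remark}

For the process-level results we use the two sets of hypotheses of \cite{AKQ}:
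\begin{itemize}
\item[(L)] $Q\omega^6<\infty$;
\item[(E)] $\omega$ has moments of all orders, and $\lambda$ is finite on some interval $(0,\beta_0)$.
\end{itemize}
Normalized lattice fields are made continuous as follows, separately in each endpoint. A site of the wrong parity receives the average of its two spatial neighbours, and we then interpolate bilinearly. At a fixed integer time this is linear interpolation between lattice sites.

\begin{theorem}\label{thm:llt}
As processes in $x\in\R$:
\begin{enumerate}
\item[(a)] Under {\rm(L)}, $\fZ(0,0;n,x\sqrt n)/p(n,x\sqrt n)\Rightarrow e^{A_b(x)}$, for locally uniform convergence.
\item[(b)] Under {\rm(E)}, $\frac{\sqrt n}2e^{-n\lambda(\beta_n)}Z(0,0;n,x\sqrt n)\Rightarrow e^{A_b(x)}\varrho(1,x)$, for the supremum norm on $\R$.
\item[(c)] Under {\rm(E)}, $\frac{\sqrt n}2\bP^\omega_{n,\beta_n}(S_n=x\sqrt n)\Rightarrow \cZ_b^{-1}e^{A_b(x)}\varrho(1,x)$, for the supremum norm on $\R$.
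\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:field}
The fields
\[
\tfrac{\sqrt n}2\,\fZ(ns,y\sqrt n;nt,x\sqrt n)\ \text{ under {\rm(L)},}\qquad
\tfrac{\sqrt n}2\,e^{-n(t-s)\lambda(\beta_n)}Z(ns,y\sqrt n;nt,x\sqrt n)\ \text{ under {\rm(E)},}
\]
converge in law to a continuous version of $\cZ_b(s,y;t,x)$, for locally uniform convergence on $\{0\le s<t\le1,\ x,y\in\R\}$.
\end{theorem}

\begin{remark}
In \cite{AKQ} the topology is called the supremum norm throughout. In Theorems \ref{thm:llt}(a) and \ref{thm:field} it has to be read locally: the ratio in the former is defined only for $|x|\le\sqrt n$, and the limit in the latter is unbounded near $s=t$.
\end{remark}

\section{Wiener chaos}\label{sec:chaos}

\subsection{Collisions of two paths}

Two independent walks meet at time $j$ with probability
\[
u(j)=\sum_xp(j,x)^2=4^{-j}\binom{2j}j .
\]
The Brownian analogue is $v(t)=\int\varrho(t,x)^2\,dx=(4\pi t)^{-1/2}$. For $a>0$ put
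\[
g_a(N)=\frac{\Gamma(N+a)}{\Gamma(a)\,N!},\qquad G_a(t)=\frac{t^{a-1}}{\Gamma(a)} .
\]
The sequence $g_a$ has generating function $(1-z)^{-a}$, and $G_a$ has Laplace transform $z^{-a}$. Hence
\begin{equation}\label{eq:semigroup}
g_a*g_{a'}=g_{a+a'},\qquad G_a*G_{a'}=G_{a+a'},\qquad u=g_{1/2},\qquad v=\tfrac12G_{1/2},\qquad g_1=G_1=1 .
\end{equation}

\begin{lemma}\label{lem:series}
If $\sqrt n\,\gamma_n\to\beta^2$, $N/n\to\tau>0$ and $a\in\{\frac12,1\}$, then
\[
n^{1-a}\sum_{k=0}^N\gamma_n^k\,g_{a+k/2}(N)\longrightarrow\sum_{k\ge0}\beta^{2k}G_{a+k/2}(\tau)<\infty .
\]
\end{lemma}

\begin{proof}
Each term converges, because $g_c(N)\sim G_c(N)$ for fixed $c$. Since $(\log\Gamma)'(x)\le\log x$, we have $g_c(N)\le G_c(N+c)\le G_c(3N)$ for $1\le c\le N+1$. So the terms with $k\ge1$ are dominated by $C^k/\Gamma(a+k/2)$.
\end{proof}

\subsection{The norm and the Fourier transform of the limit}

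Let $J_k(g)$ be the $k$-fold integral of a kernel $g$ against $W$ over ordered times $t_1<\dots<t_k$. We use two standard facts \cite{Jan97}. First, $\E[J_k(g)J_l(h)]$ is zero for $k\ne l$, and for $k=l$ it is the integral of $gh$ over ordered times and all of space. Second, for $f\in L^2([0,1]\times\R)$,
\[
e^{\ii W(f)}=e^{-\|f\|^2/2}\sum_{k\ge0}\ii^kJ_k(f^{\otimes k}).
\]
Let $\mathcal C$ be the space of real continuous functions on $[0,1]\times\R$ with compact support. Let $B$ be a standard Brownian motion, with expectation $\bE$.

\begin{lemma}\label{lem:limit}
The series \eqref{eq:chaos} converges in $L^2$, and for $f\in\mathcal C$,
\begin{align}
\E\cZ_b^2&=\sum_{k\ge0}\beta^{2k}G_{1+k/2}(1),\label{eq:norm}\\
\E\big[\cZ_b\,e^{\ii W(f)}\big]&=e^{-\|f\|^2/2}\,\bE\exp\Big(\ii b\int_0^1f(t,B_t)\,dt\Big).\label{eq:FK}
\end{align}
\end{lemma}

\begin{proof}
The $k$th kernel in \eqref{eq:chaos} is the density of $(B_{t_1},\dots,B_{t_k})$. By \eqref{eq:semigroup} its squared norm is $(1*v^{*k})(1)=2^{-k}G_{1+k/2}(1)$. Its integral against $f^{\otimes k}$ is $\bE(\int_0^1f(t,B_t)\,dt)^k/k!$. Now sum over $k$.
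\end{proof}

\section{Linear statistics}\label{sec:linear}

\subsection{A convergence criterion}

For $f\in\mathcal C$, define
\[
W_n(f)=\delta_n\sum_{1\le j\le n,\ j+x\text{ even}}f(j/n,x/\sqrt n)\,\omega(j,x).
\]
The coefficients are $O(\delta_n)$, and the sum of their squares is a Riemann sum for $\|f\|^2$. So $W_n(f)\Rightarrow W(f)$ by Lindeberg's central limit theorem. By linearity in $f$, this holds jointly for finitely many $f$.

Let $H$ be a separable real Hilbert space with norm $|\cdot|$. For Theorem \ref{thm:main} we need only $H=\R$.

\begin{lemma}\label{lem:crit}
Let $X_n$ be square integrable $H$-valued functions of $\omega$, and let $X$ be a square integrable $H$-valued function of $W$. Suppose that
\begin{enumerate}
\item[(C1)] $Q[\langle X_n,h\rangle e^{\ii W_n(f)}]\to\E[\langle X,h\rangle e^{\ii W(f)}]$ for all $f\in\mathcal C$ and all $h$ in a set $H_0$ with dense span;
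\item[(C2)] $\limsup_nQ|X_n|^2\le\E|X|^2$.
\end{enumerate}
Then $X_n\Rightarrow X$. Finitely many sequences that satisfy {\rm(C1)} and {\rm(C2)} converge jointly.
\end{lemma}

\begin{proof}
The variables $h\cos W(f)$ and $h\sin W(f)$, with $h\in H_0$ and $f\in\mathcal C$, have dense span among the square integrable $H$-valued functions of $W$. Indeed, if $Y$ is orthogonal to all of them, then $\E[\langle Y,h\rangle\mid W(f_1),\dots,W(f_m)]=0$ by uniqueness of Fourier transforms. Letting the $f_i$ run through a sequence that is dense in $L^2$ gives $Y=0$.

Given $\eps>0$, choose $Y$ in this span with $\E|X-Y|^2\le\eps^2$. Let $Y_n$ be the same expression with $W_n$ in place of $W$. The $Y_n$ are uniformly bounded and $Y_n\Rightarrow Y$, so $Q|Y_n|^2\to\E|Y|^2$. Also $Q\langle X_n,Y_n\rangle\to\E\langle X,Y\rangle$ by (C1). Expanding the square and using (C2) gives
\[
\limsup_nQ|X_n-Y_n|^2\le\E|X|^2-2\E\langle X,Y\rangle+\E|Y|^2\le\eps^2 .
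\]
Hence $\limsup_n|Q\Phi(X_n)-\E\Phi(X)|\le2\eps$ for every bounded $1$-Lipschitz function $\Phi$, and so $X_n\Rightarrow X$. For the last assertion, note that both conditions pass to finite direct sums.
\end{proof}

\subsection{The weight of a single path}

As in \cite{AKQ}, we treat the two models together by writing the weights as $1+\beta_n\xi_n(j,x)$. Here $\xi_n(j,x)$ is a function of $\omega(j,x)$, the same function at every site, and we assume only that
\begin{equation}\label{eq:xi}
Q\xi_n=0,\qquad \xi_n\to\omega\ \text{ in }L^2(Q).
\end{equation}
For the linearized model, take $\xi_n=\omega$. For the exponential model, define $\xi_n$ by $1+\beta_n\xi_n=e^{\beta_n\omega-\lambda(\beta_n)}$. Then
\[
\xi_n=e^{-\lambda(\beta_n)}(\zeta_n-Q\zeta_n),\qquad \zeta_n=\frac{e^{\beta_n\omega}-1}{\beta_n},\qquad|\zeta_n|\le|\omega|e^{\beta_n\omega^+}.
\]
By dominated convergence, $\xi_n\to\omega$ in $L^q$ whenever $\omega\in L^q$. In particular \eqref{eq:xi} holds.

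\begin{lemma}\label{lem:path}
Assume \eqref{eq:xi} and fix $f\in\mathcal C$. Uniformly over $0\le m<k\le n$ and over paths $S$ through lattice sites,
\[
Q\Big[e^{\ii W_n(f)}\prod_{j=m+1}^k\big(1+\beta_n\xi_n(j,S_j)\big)\Big]
=e^{-\|f\|^2/2}\exp\Big(\frac{\ii b}n\sum_{j=m+1}^kf\Big(\frac jn,\frac{S_j}{\sqrt n}\Big)\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Put $a_j=\delta_nf(j/n,S_j/\sqrt n)$. By independence, for large $n$ the left side equals
\[
Q\big[e^{\ii W_n(f)}\big]\prod_{j=m+1}^k\big(1+\beta_n\psi_n(a_j)\big),\qquad
\psi_n(a)=\frac{Q[\xi_ne^{\ii a\omega}]}{Q[e^{\ii a\omega}]}=\frac{Q[\xi_n(e^{\ii a\omega}-1)]}{Q[e^{\ii a\omega}]}.
\]
In $L^2$ we have $\xi_n\to\omega$ as $n\to\infty$ and $(e^{\ii a\omega}-1)/a\to\ii\omega$ as $a\to0$. So $\psi_n(a)=\ii a(1+o(1))$ uniformly for $|a|\le\delta_n\sup|f|$. By \eqref{eq:scale}, the $j$th factor is therefore
\[
1+\frac{\ii b}nf(j/n,S_j/\sqrt n)+o(1/n).
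\]
There are at most $n$ factors, and $Qe^{\ii W_n(f)}\to e^{-\|f\|^2/2}$.
\end{proof}

\section{Convergence of the point-to-line partition functions}\label{sec:p2l}

Both parts of Theorem \ref{thm:main} are special cases of the next statement.

\begin{proposition}\label{prop:p2l}
Under \eqref{eq:xi}, the variables $X_n=\bP\big[\prod_{j=1}^n(1+\beta_n\xi_n(j,S_j))\big]$ and $X=\cZ_b$ satisfy {\rm(C1)} and {\rm(C2)}. Hence $X_n\Rightarrow\cZ_b$.
\end{proposition}

\begin{proof}
Average Lemma \ref{lem:path} over the walk. Donsker's theorem gives
\[
Q\big[X_ne^{\ii W_n(f)}\big]\longrightarrow e^{-\|f\|^2/2}\,\bE\exp\Big(\ii b\int_0^1f(t,B_t)\,dt\Big),
\]
which is (C1) by \eqref{eq:FK}.

For (C2), let $S'$ be an independent copy of $S$, and put $\gamma_n=\beta_n^2Q\xi_n^2$. Then $\sqrt n\,\gamma_n\to\beta^2$. With $j_0=0$,
\begin{align*}
QX_n^2&=\bP^{\otimes2}\Big[\prod_{j=1}^n\big(1+\gamma_n\one\{S_j=S_j'\}\big)\Big]\\
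&=\sum_{k=0}^n\gamma_n^k\sum_{0<j_1<\dots<j_k\le n}\ \prod_{i=1}^ku(j_i-j_{i-1})
\ \le\ \sum_{k=0}^n\gamma_n^k\,g_{1+k/2}(n).
\end{align*}
In the last step we allowed ties among the $j_i$, which turns the inner sum into $(1*u^{*k})(n)$, and used \eqref{eq:semigroup}. By Lemma \ref{lem:series} and \eqref{eq:norm}, the right side converges to $\E\cZ_b^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Convergence of the point-to-point partition functions}\label{sec:p2p}

Let $Z^{\xi}(m,y;k,x)$ be the point-to-point partition function with weights $1+\beta_n\xi_n$. Let $z_n(s,y;t,x)$ be the interpolation of $\frac{\sqrt n}2Z^\xi(ns,y\sqrt n;nt,x\sqrt n)$. The two fields in Theorem \ref{thm:field} are both of this form.

\subsection{The four-parameter field}

We cut the polymer at an intermediate time and treat each half as an element of $L^2(\R)$. Fix $\theta\in(0,1)$ and put $l=\lfloor n\theta\rfloor$. Identify a function $\phi$ on $\{w\in\Z:l+w\text{ even}\}$ with the step function that equals $\frac{\sqrt n}2\phi(w)$ on $(\frac{w-1}{\sqrt n},\frac{w+1}{\sqrt n}]$. Then
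\begin{equation}\label{eq:embed}
\langle\phi,\psi\rangle_{L^2(\R)}=\frac{\sqrt n}2\sum_w\phi(w)\psi(w).
\end{equation}
For $s<\theta<t$, define the $L^2(\R)$-valued fields
\begin{align*}
F_n(s,y)&=Z^\xi(ns,y\sqrt n;l,\cdot), & F(s,y)&=\cZ_b(s,y;\theta,\cdot),\\
U_n(t,x)&=Z^\xi(l,\cdot\,;nt,x\sqrt n), & U(t,x)&=\cZ_b(\theta,\cdot\,;t,x),
\end{align*}
with $F_n$ and $U_n$ interpolated as before. The identity $\varrho(t,x)^2=v(t)\varrho(t/2,x)$ and \eqref{eq:semigroup} give
\begin{equation}\label{eq:norm4}
\E\cZ_b(s,y;t,x)^2=\varrho\Big(\frac{t-s}2,x-y\Big)\cdot\frac12\sum_{k\ge0}\beta^{2k}G_{(k+1)/2}(t-s).
\end{equation}
So the series \eqref{eq:chaos4} converges in $L^2$, and $F$ and $U$ are square integrable. For $s\le\theta-\eps$, $t\ge\theta+\eps$ and large $n$, we have
\begin{equation}\label{eq:CK}
z_n(s,y;t,x)=\langle F_n(s,y),U_n(t,x)\rangle,\qquad \cZ_b(s,y;t,x)=\langle F(s,y),U(t,x)\rangle .
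\end{equation}
The first identity is the Markov property at time $l$, which survives interpolation by bilinearity. For the second, multiply the two series. A product of ordered integrals over $(s,\theta)$ and $(\theta,t)$ is a single ordered integral, and the position at time $\theta$ integrates out by the semigroup property of $\varrho$.

\begin{proposition}\label{prop:halves}
Under \eqref{eq:xi}, for fixed $s<\theta<t$ and $x,y\in\R$, the pairs $(F_n(s,y),F(s,y))$ and $(U_n(t,x),U(t,x))$ satisfy {\rm(C1)} and {\rm(C2)} with $H=L^2(\R)$.
\end{proposition}

\begin{proof}
Both conditions are preserved by convex combinations of a bounded number of sequences with the same limit. So we may ignore the interpolation and take $F_n=Z^\xi(m,y_n;l,\cdot)$, where $m/n\to s$ and $y_n/\sqrt n\to y$.

Let $h\in C_c(\R)$, and let $h_n(w)$ be its average over the cell of $w$. For the walk started from $(m,y_n)$,
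\[
\langle F_n,h\rangle=\bP\Big[h_n(S_l)\prod_{j=m+1}^l\big(1+\beta_n\xi_n(j,S_j)\big)\Big].
\]
Lemma \ref{lem:path} and Donsker's theorem give
\[
Q\big[\langle F_n,h\rangle e^{\ii W_n(f)}\big]\longrightarrow e^{-\|f\|^2/2}\,\bE\Big[h(B_\theta)\exp\Big(\ii b\int_s^\theta f(r,B_r)\,dr\Big)\,\Big|\,B_s=y\Big].
\]
The limit equals $\E[\langle F,h\rangle e^{\ii W(f)}]$, by the computation that proved \eqref{eq:FK}. This is (C1).

Next put $N=l-m$. As in Section \ref{sec:p2l},
\[
Q|F_n|^2=\frac{\sqrt n}2\,\bP^{\otimes2}\Big[\one\{S_N=S_N'\}\prod_{j=1}^N\big(1+\gamma_n\one\{S_j=S'_j\}\big)\Big]
\le\frac{\sqrt n}2(1+\gamma_n)\sum_{k=0}^N\gamma_n^kg_{(k+1)/2}(N).
\]
By Lemma \ref{lem:series} and \eqref{eq:norm4}, the right side tends to $\E|F|^2$. This is (C2).

For $U_n$, (C1) follows in the same way, with the walk and the Brownian motion run backwards from their endpoint. Condition (C2) is the same computation, because the second moment of a point-to-point partition function depends only on the displacement between its endpoints.
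\end{proof}

Lemma \ref{lem:crit} and \eqref{eq:CK} now show that the finite-dimensional distributions of $z_n$ converge to those of $\cZ_b(\cdot)$, jointly with the convergence in Proposition \ref{prop:p2l}. (Each point may use its own $\theta$.) So far we have used only two moments. The remaining input is the following estimate, proved in the Appendix. Put $\alpha=1/50$, and let $\|\cdot\|_{C^\alpha(R)}$ be the supremum norm plus the $\alpha$-H\"older seminorm on $R$.

\begin{proposition}\label{prop:tight}
Assume \eqref{eq:xi} and that $\xi_n\to\omega$ in $L^6$. Let $R=[\theta+\eps,1]\times I$, where $\eps>0$ and $I$ is a compact interval. For large $n$ we can write $U_n=U_n'+U_n''$, where
\[
Q\|U_n'\|_{C^\alpha(R)}^2\le C,\qquad Q\sup_R|U_n''|^6\to0 .
\]
The constant $C$ and the threshold for $n$ do not depend on the position of $I$. If $\xi_n$ is bounded in $L^{12}$, we may take $U_n''=0$. The same holds for $F_n$ on $[0,\theta-\eps]\times I$.
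\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Proposition \ref{prop:tight} applies under both (L) and (E). Every point of the domain has a relative neighbourhood of the form
\[
([0,\theta-\eps]\times I)\times([\theta+\eps,1]\times I').
\]
On this set, \eqref{eq:CK} writes $z_n$ as the sum of a function whose $C^\alpha$ norm is bounded in probability and a function that tends to zero uniformly in probability. So the continuous functions $z_n$ are tight for locally uniform convergence. Their finite-dimensional distributions identify the limit.
\end{proof}

\subsection{The random local limit theorem}

We quote one fact about the limit: almost surely, $\cZ_b(0,0;t,x)>0$ for all $t\in(0,1]$ and $x\in\R$. This is Mueller's theorem \cite{Mue}, in the form for Dirac initial data given in \cite{CK}. It implies that $\cZ_b=\int\cZ_b(0,0;1,x)\,dx>0$. In the proof we need it only for $A_b$ and $\cZ_b^{-1}$ to be defined.

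\begin{proof}[Proof of Theorem \ref{thm:llt}]
Put $q_n(x)=z_n(0,0;1,x)$. By Theorem \ref{thm:field}, $q_n\Rightarrow e^{A_b}\varrho(1,\cdot)$ locally uniformly.

(a) Divide $q_n$ by the interpolation of $\frac{\sqrt n}2p(n,x\sqrt n)$, which tends to $\varrho(1,x)$ locally uniformly by the de Moivre--Laplace theorem. The ratio of the interpolations and the interpolation of the ratios both lie between the same two neighbouring lattice values. So they have the same limit.

(b) Under (E) we have $q_n\ge0$, and $\xi_n$ is bounded in $L^{12}$. Let $L_j$ be the $\alpha$-H\"older seminorm of $q_n$ on $[j,j+1]$. By \eqref{eq:CK} with $\theta=\frac12$, Propositions \ref{prop:halves} and \ref{prop:tight}, and the Cauchy--Schwarz inequality, $QL_j\le C$ for all $j\in\Z$ and all large $n$. The weights have mean one, so Hoeffding's inequality gives
\[
Q\int_j^{j+1}q_n\le\bP\big(|S_n|\ge(|j|-3)\sqrt n\big)\le Ce^{-j^2/4}.
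\]
Comparing $q_n(x)$ with its average over a subinterval of length $e^{-|j|}$ that contains $x$, we obtain
\[
Q\sup_{[j,j+1]}q_n\le e^{|j|}\,Q\int_j^{j+1}q_n+e^{-\alpha|j|}\,QL_j\le Ce^{-\alpha|j|}.
\]
So $Q\sup_{|x|\ge K}q_n(x)\to0$ as $K\to\infty$, uniformly in large $n$. This upgrades the convergence to the supremum norm on $\R$.

(c) The process in question is $q_n$ divided by $e^{-n\lambda(\beta_n)}Z_n$. These two converge jointly, and the limit $\cZ_b$ of the denominator is positive.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Assumptions on moments}

The authors of \cite{AKQ} expected that the six moments in Theorem \ref{thm:field} were not necessary. For finite-dimensional distributions two moments suffice, but for locally uniform convergence the exponent six cannot be lowered. Indeed,
\[
1+\beta_n\omega(k,x)=\frac{2\,\fZ(0,0;k,x)}{\fZ(0,0;k-1,x-1)+\fZ(0,0;k-1,x+1)} .
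\]
Suppose that the field converges locally uniformly to its continuous and positive limit. Then the maximum of $\beta_n|\omega(k,x)|$ over the lattice sites with $n/2\le k\le n$ and $|x|\le\sqrt n$ tends to zero in probability. There are of order $n^{3/2}$ such sites, so $r^6Q(|\omega|>r)\to0$ as $r\to\infty$.

\subsection{The exponential model}

The conjecture of \cite{AKQ} that six moments can replace exponential moments for $Z_n$, with a suitable centering, is a separate question. It was settled by Dey and Zygouras \cite{DZ}, and we do not address it here.

\appendix

\section{Bounds on random walk probabilities}

Both $u(j)$ and $(j+1)u(j)^2$ are decreasing, because $u(j+1)/u(j)=(2j+1)/(2j+2)$. In particular $u(j)\le(j+1)^{-1/2}$. We use two summation bounds. If $c\ge0$ is nonincreasing, then Chebyshev's inequality for oppositely ordered sequences gives
\begin{equation}\label{eq:cheb}
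\sum_{i=0}^kc(k-i)(i+1)^{-1/2}\le2(k+1)^{-1/2}\sum_{j\ge0}c(j).
\end{equation}
For $q>4$, splitting the sum at $k/2$ gives
\begin{equation}\label{eq:conv}
\sum_{i=0}^k(k-i+1)^{-q/4}(i+1)^{-q/4}\le C_q(k+1)^{-q/4}.
\end{equation}

\begin{lemma}\label{lem:D}
Let $m\ge0$ and $a$ be integers with $m+a$ even, and put
\[
D(j)=\sum_w\big(p(j+m,w+a)-p(j,w)\big)^2 .
\]
Then $D$ is nonincreasing, $D(j)\le4u(j)$, and $\sum_{j\ge0}D(j)\le2(\sqrt m+|a|)$.
\end{lemma}

\begin{proof}
Convolution with $p(1,\cdot)$ is a contraction of $\ell^2$, which gives the first claim. The second is the triangle inequality. If $m=0$, then $a$ is even, and Plancherel's theorem and Fej\'er's integral give
\[
\sum_{j\ge0}D(j)=\frac1{2\pi}\int_{-\pi}^\pi\frac{4\sin^2(a\varphi/2)}{\sin^2\varphi}\,d\varphi=2|a| .
\]
In general $p(j+m,w+a)=\bP[p(j,w+a-S_m)]$, and $a-S_m$ is even. So Jensen's inequality bounds the sum by $2\bP|a-S_m|\le2(\sqrt m+|a|)$.
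\end{proof}

\section{Tightness}

As in \cite{AKQ}, we start from the Duhamel form of the discrete equation. Exponentially weighted norms are a standard tool for such equations \cite{FK}, and Joseph \cite{Jos} uses them on the lattice together with bounds like Lemma \ref{lem:D}. Working with $\ell^2$-valued fields makes our estimates uniform in space, and a truncation at height $n^{1/8}$ lets us manage with six moments.

Consider the lattice sites $(k,x)$ with $0\le k\le n$, each carrying an independent random variable. A \emph{noise} is a family $\eta(k,x)$ of centered variables, each of which is a function of the variable at its own site. Write $\|\cdot\|_q$ for the norm in $L^q(Q)$, and put $\kappa_q(\eta)=\sup_{k,x}\|\eta(k,x)\|_q$. Let $(e_x)$ be the standard basis of $\ell^2(\Z)$. Define $\ell^2(\Z)$-valued fields by
\[
\bar V(0,x)=e_x,\qquad V=(1+\eta)\bar V,\qquad \bar V(k+1,x)=\tfrac12\big(V(k,x-1)+V(k,x+1)\big).
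\]
By induction on $k$,
\begin{equation}\label{eq:duhamel}
V(k,x)=p(k,x-\cdot)+\mathcal G(\bar V\eta)(k,x),\qquad
\mathcal GY(k,x)=\sum_{i=0}^k\sum_wp(k-i,x-w)Y(i,w).
\end{equation}

We use the Burkholder--Rosenthal inequality \cite[Theorem 4.1]{Pin}. For martingale differences $d_j$ in a Hilbert space and $q\ge2$, it states that
\[
\Big\|\sum_jd_j\Big\|_q\le C_q\Big\|\sum_jQ\big[|d_j|^2\mid\mathcal F_{j-1}\big]\Big\|_{q/2}^{1/2}+C_q\Big(\sum_j\|d_j\|_q^q\Big)^{1/q}.
\]
Let $\zeta$ be a noise, let $Y(i,w)$ depend only on the rows before $i$, and let $a(i,w)$ be finitely many real coefficients. Order the sites row by row. Minkowski's inequality and the bound $\sum_w|a(i,w)|^q\le(\sum_wa(i,w)^2)^{q/2}$ give
\begin{equation}\label{eq:ros}
\Big\|\sum_{i,w}a(i,w)Y(i,w)\zeta(i,w)\Big\|_q\le C_q\kappa_2(\zeta)\Big(\sum_iM_i\Big)^{1/2}+C_q\kappa_q(\zeta)\Big(\sum_iM_i^{q/2}\Big)^{1/q},
\end{equation}
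where $M_i=\sup_w\|Y(i,w)\|_q^2\cdot\sum_wa(i,w)^2$.

\begin{lemma}\label{lem:V}
Let $q\ge6$. Let $\eta$ and $\eta'$ be noises, depending on $n$, that both satisfy $\kappa_2\le Kn^{-1/4}$ and $\kappa_q\to0$. Let $V$ and $V'$ be their fields. There is a constant $C=C(K,q)$ such that, for all large $n$ and all lattice sites with $k\le k'\le n$,
\begin{align}
\|V(k,x)\|_q+\|\bar V(k,x)\|_q&\le C(k+1)^{-1/4},\label{eq:Va}\\
\|V(k,x)-V'(k,x)\|_q&\le C(k+1)^{-1/4}\big(n^{1/4}\kappa_2(\eta-\eta')+\kappa_q(\eta-\eta')\big),\label{eq:Vb}\\
\|V(k',x')-V(k,x)\|_q&\le C(k+1)^{-1/4}\big((r/\sqrt{k+1})^{1/2}+\kappa_q(\eta)\big),\label{eq:Vc}
\end{align}
where $r=\sqrt{k'-k}+|x'-x|$.
\end{lemma}

\begin{proof}
For $1\le\mu\le n$, put
\[
[Y]=\sup_{k\le n,\,x}(k+1)^{1/4}e^{-\mu k/n}\|Y(k,x)\|_q .
\]
Apply \eqref{eq:ros} to $\mathcal G(Y\zeta)(k,x)$. In this case
\[
e^{-2\mu k/n}M_i\le[Y]^2\,c(k-i)(i+1)^{-1/2},\qquad c(j)=u(j)e^{-2\mu j/n}.
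\]
The sequence $c$ is decreasing, $c(j)\le(j+1)^{-1/2}$, and $\sum_jc(j)=(1-e^{-2\mu/n})^{-1/2}\le C(n/\mu)^{1/2}$. So \eqref{eq:cheb} and \eqref{eq:conv} give
\begin{equation}\label{eq:contr}
[\mathcal G(Y\zeta)]\le C_q\big(\mu^{-1/4}n^{1/4}\kappa_2(\zeta)+\kappa_q(\zeta)\big)[Y].
\end{equation}
Fix $\mu=\mu(K,q)$ so that, for large $n$, the factor in front of $[Y]$ is at most $\frac14$ when $\zeta$ is $\eta$ or $\eta'$.

The quantity $[V]$ is finite, since there are finitely many time steps, and $[\bar V]\le1+2[V]$. The first term in \eqref{eq:duhamel} has norm $u(k)^{1/2}\le(k+1)^{-1/4}$. Hence $[V]\le1+\frac14(1+2[V])$. This proves \eqref{eq:Va}, and the same bound holds for $V'$.

Next, we have
\[
V-V'=\mathcal G\big((\bar V-\bar V')\eta\big)+\mathcal G\big(\bar V'(\eta-\eta')\big),\qquad[\bar V-\bar V']\le2[V-V'].
\]
By \eqref{eq:contr}, the first term contributes at most $\frac12[V-V']$. Applying \eqref{eq:contr} and \eqref{eq:Va} to the second term gives \eqref{eq:Vb}.

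For \eqref{eq:Vc}, take $D$ from Lemma \ref{lem:D} with $m=k'-k$ and $a=x'-x$, and subtract the two instances of \eqref{eq:duhamel}. The deterministic terms differ in norm by $D(k)^{1/2}\le(2r/(k+1))^{1/2}$, because $D$ is nonincreasing with sum at most $2r$. Apply \eqref{eq:ros} to the difference of the random terms. By \eqref{eq:Va},
\[
M_i\le CD(k-i)(i+1)^{-1/2}\quad(i\le k),\qquad M_i\le Cu(k'-i)(k+1)^{-1/2}\quad(k<i\le k').
\]
From \eqref{eq:cheb} and $\sum_{j<m}u(j)\le2\sqrt m$ we get $\sum_iM_i\le Cr(k+1)^{-1/2}$. From $D\le4u$ and \eqref{eq:conv} we get $\sum_iM_i^{q/2}\le C(k+1)^{-q/4}$. Since $\kappa_2(\eta)\le Kn^{-1/4}\le C(k+1)^{-1/4}$, this proves \eqref{eq:Vc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Shift space by one unit if $l$ is odd. Then:
\begin{itemize}
\item $Z^\xi(l,\cdot\,;l+k,x)=V(k,x)$ for the noise $\eta(k,x)=\beta_n\xi_n(l+k,x)\one\{k\ge1\}$;
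\item $Z^\xi(l-k,y;l,\cdot)=\bar V(k,y)$ for the noise $\eta(k,y)=\beta_n\xi_n(l-k,y)\one\{k<l\}$.
\end{itemize}
So, in both cases, the value at a point of the grid $n^{-1}\Z\times n^{-1/2}\Z$ is an average of values of $V$ at neighbouring lattice sites. Only sites with $k\ge\eps n/2$ are involved. For these, the factor $(k+1)^{-1/4}$ in Lemma \ref{lem:V} cancels the factor $(\sqrt n/2)^{1/2}$ by which the two norms in \eqref{eq:embed} differ. The argument is therefore the same for $U_n$ and $F_n$, and we write it for $U_n$.

Let $\xi_n'$ be $\xi_n\one\{|\xi_n|\le n^{1/8}\}$ minus its mean. Since $\xi_n$ converges in $L^6$, the numbers $\eps_n=\|\xi_n\one\{|\xi_n|>n^{1/8}\}\|_6$ tend to zero. Moreover,
\[
\|\xi_n-\xi_n'\|_2\le n^{-1/4}\eps_n^3,\qquad\|\xi_n-\xi_n'\|_6\le2\eps_n,\qquad\|\xi_n'\|_{12}\le Cn^{1/16}.
\]
Let $\eta'$ and $U_n'$ be built from $\xi_n'$, and put $U_n''=U_n-U_n'$. If $\xi_n$ is bounded in $L^{12}$, take $\xi_n'=\xi_n$ instead.

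By \eqref{eq:Vb} with $q=6$, we have $Q|U_n''|^6=o(n^{-3/2})$, uniformly over the grid points that are used on $R$. There are $O(n^{3/2})$ of them, so $Q\sup_R|U_n''|^6\to0$.

Now apply \eqref{eq:Vc} with $q=12$ to $\eta'$, for which $\kappa_{12}(\eta')\le Cn^{-3/16}$. Distinct grid points $z,z'$ are at Euclidean distance at least $1/n$, so
\[
\|U_n'(z)-U_n'(z')\|_{12}\le C\big(|z-z'|^{1/4}+n^{-3/16}\big)\le C|z-z'|^{3/16}.
\]
Linear interpolation in each coordinate extends this bound to all $z,z'\in R$, with a larger constant.

Finally we use Kolmogorov's criterion \cite[Theorem I.2.1]{RY}. If a continuous Banach-valued field $X$ on a planar rectangle satisfies $\|X(z)-X(z')\|_q\le C|z-z'|^\nu$, then for $0<\alpha<\nu-2/q$ its $\alpha$-H\"older seminorm is bounded in $L^q$. The bound depends only on $C$, $q$, $\nu$, $\alpha$ and the side lengths. Here $\nu-2/q=\frac3{16}-\frac2{12}=\frac1{48}>\frac1{50}$. Together with \eqref{eq:Va} at one point of $R$, this gives $Q\|U_n'\|_{C^\alpha(R)}^2\le C$. None of the constants depends on the position of $I$.
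\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ} T.~Alberts, K.~Khanin and J.~Quastel, The intermediate disorder regime for directed polymers in dimension $1+1$, \emph{Ann. Probab.} 42 (2014), 1212--1256.

\bibitem{ACQ} G.~Amir, I.~Corwin and J.~Quastel, Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions, \emph{Comm. Pure Appl. Math.} 64 (2011), 466--537.

\bibitem{BP} C.~Bender and P.~Parczewski, Discretizing Malliavin calculus, \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1602.08858.

\bibitem{BG} L.~Bertini and G.~Giacomin, Stochastic Burgers and KPZ equations from particle systems, \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras, Polynomial chaos and scaling limits of disordered systems, \emph{J. Eur. Math. Soc.} 19 (2017), 1--65.

\bibitem{CK} L.~Chen and K.~Kim, On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 358--388.

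\bibitem{CY} F.~Comets and N.~Yoshida, Directed polymers in random environment are diffusive at weak disorder, \emph{Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{DZ} P.~S.~Dey and N.~Zygouras, High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder, \emph{Ann. Probab.} 44 (2016), 4006--4048.

\bibitem{FK} M.~Foondun and D.~Khoshnevisan, Intermittence and nonlinear parabolic stochastic partial differential equations, \emph{Electron. J. Probab.} 14 (2009), 548--568.

\bibitem{HH} D.~A.~Huse and C.~L.~Henley, Pinning and roughening of domain walls in Ising systems due to random impurities, \emph{Phys. Rev. Lett.} 54 (1985), 2708--2711.

\bibitem{IS} J.~Z.~Imbrie and T.~Spencer, Diffusion of directed polymers in a random environment, \emph{J. Stat. Phys.} 52 (1988), 609--626.

\bibitem{Jan95} S.~Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

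\bibitem{Jan97} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Jos} M.~Joseph, An invariance principle for the stochastic heat equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018); arXiv:1706.05564.

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010), 295--341.

\bibitem{Mue} C.~Mueller, On the support of solutions to the heat equation with noise, \emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.

\bibitem{Par} S.~Parekh, Intermediate disorder for directed polymers with space-time correlations, arXiv:2503.17888.

\bibitem{Pin} I.~Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{QRV} J.~Quastel, A.~Ram\'\i rez and B.~Vir\'ag, KPZ fluctuations in the planar stochastic heat equation, arXiv:2210.13607.

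\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RW} R.~W.~Robinson and N.~C.~Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{Sha} A.~Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270 (2016), 3224--3261.

\end{thebibliography}

\end{document}
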